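\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\minimatrix}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Matrices almost unitarily equivalent to their transposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia and Tener described the complex matrices that are unitarily equivalent to their transposes (UET). We prove a stable form of their theorem which is optimal, up to absolute constants, in every Schatten norm, in every dimension, and at every scale. In particular, an $n\times n$ matrix at Schatten $p$-distance $\delta$ from the unitary orbit of its transpose lies within $C\delta\sum_{j\le n}j^{-1/p}$ of a UET matrix, and this order cannot be improved. For the Frobenius norm the best constant is $\sqrt{2n}/\pi+O(n^{-1/2})$.
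\end{abstract}

\maketitle

\section{Introduction}

A square complex matrix is always similar to its transpose, but the similarity cannot always be chosen unitary. Halmos \cite[Pr.~159]{Halmos} gave the example
\begin{equation}\label{eq-Halmos}
\begin{pmatrix}0&1&0\\0&0&2\\0&0&0\end{pmatrix}.
\end{equation}
The matrices that are unitarily equivalent to their transposes (UET) were determined by Garcia and Tener. Recall that $T$ is a \emph{complex symmetric matrix} (CSM) if $T=T^t$, and a \emph{skew-Hamiltonian matrix} (SHM) if
\[
T=\minimatrix{A}{B}{D}{A^t},\qquad B^t=-B,\quad D^t=-D.
\]
By \cite[Thm.~1.1]{GT}, a matrix is UET precisely when it is unitarily equivalent to a direct sum of blocks of three types: (I) irreducible CSMs; (II) irreducible SHMs, which have size at least $8$; and (III) matrices $A\oplus A^t$, where $A$ is irreducible and is unitarily equivalent to neither a CSM nor an SHM.

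This theorem says nothing about a matrix for which $T=UT^tU^*$ holds only up to a small error. We determine how far such a matrix can be from one having the decomposition above.

Subsequent work on the subject includes trace criteria in low dimensions \cite{GPT} and decomposition theorems for operators on Hilbert space \cite{GZ,GJZ}. Operators that are norm limits of unitary conjugates of their transposes appear in the study of the norm closure of the complex symmetric operators \cite{GJZ,Zhu}. In these results the distance from $T$ to the unitary orbit of $T^t$ is zero. To our knowledge, no estimate has been given when this distance is positive.

The analogous question for almost commuting matrices has a large literature. It contains dimension-free estimates in the operator norm \cite{KS} and in the normalized Frobenius norm \cite{Glebsky,FK}, as well as topological obstructions \cite{Voiculescu,HL}. Antiunitary symmetries are treated in \cite{HL,Herrera}, but there the symmetry is given exactly and it is the commutation relation that has to be corrected.

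We write $M_n$ for the $n\times n$ complex matrices and allow $n=\infty$, in which case $M_n$ consists of the matrices of bounded operators on $\ell^2$. The Schatten $p$-norm is $\norm{\cdot}_p$, and $\norm{\cdot}=\norm{\cdot}_\infty$ is the operator norm.

\begin{Definition}
For $T\in M_n$, $1\le p\le\infty$, and an integer $N\ge1$, let
\begin{gather*}
\delta_p(T)=\inf_{U\text{ unitary}}\norm{T-UT^tU^*}_p,\qquad
d_p(T)=\inf_{S\text{ is UET}}\norm{T-S}_p,\\
h_p(N)=\sum_{j=1}^N j^{-1/p}.
\end{gather*}
For $3\le n<\infty$, let $\kappa_p(n)$ be the supremum of $d_p(T)/\delta_p(T)$ over all $T\in M_n$ that are not UET.
\end{Definition}

The triangle inequality gives $\delta_p\le 2d_p$, and both quantities vanish identically if $n\le2$ \cite[\S2]{GT}. Our main result is the optimal estimate in the opposite direction.

\begin{Theorem}\label{TheoremMain}
There are absolute constants $c,C>0$ with the following property. Let $3\le n\le\infty$, $1\le p\le\infty$, $0<\varepsilon\le1$, and $N=\min\{n,\lfloor1/\varepsilon\rfloor\}$.
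\begin{enumerate}
\item[(a)] If $T\in M_n$ satisfies $\norm{T}_p\le1$ and $\delta_p(T)\le\varepsilon$, then there is a UET matrix $S$, unitarily equivalent to the direct sum of a CSM and an SHM (either may be absent), such that
\[
\norm{T-S}_p\le C\,\varepsilon\,h_p(N).
\]
\item[(b)] There is a $T\in M_n$ with $\norm{T}_p\le1$ and $\delta_p(T)\le\varepsilon$ such that
\[
d_p(T)\ge c\,\varepsilon\,h_p(N).
\]
\end{enumerate}
\end{Theorem}

For the Frobenius norm we also find the leading constant. We do not determine it for other values of $p$.

\begin{Theorem}\label{TheoremFrobenius}
Let $\gamma(m)=\big(2\sqrt m\,\sin\frac{\pi}{4m}\big)^{-1}$. Then
\[
\gamma(\lfloor n/2\rfloor-7)\le\kappa_2(n)\le\gamma(\lfloor n/2\rfloor+1),
\]
the upper bound for $n\ge3$ and the lower bound for $n\ge16$. In particular,
\[
\kappa_2(n)=\frac{\sqrt{2n}}{\pi}+O(n^{-1/2}).
\]
\end{Theorem}

Throughout, $\cong$ denotes unitary equivalence, $[A,B]=AB-BA$, and $q$ is the exponent conjugate to $p$. We write $a\lesssim b$ if $a$ is at most an absolute constant times $b$. These constants never depend on $p$.

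\section{Some consequences of Theorem \ref{TheoremMain}}

Theorems \ref{TheoremMain} and \ref{TheoremFrobenius} are proved in Sections \ref{SectionProof} and \ref{SectionFrobenius}. We first record what the former says at the two ends of its range, using the elementary bounds
\begin{equation}\label{eq-h}
N^{1/q}\le h_p(N)\le N^{1/q}\min\{q,\,1+\log N\}.
\end{equation}
The upper bounds come from $h_p(N)\le\int_0^Nt^{-1/p}\,dt$ and from $j^{-1/p}\le N^{1/q}/j$.

\begin{Corollary}
Let $3\le n<\infty$. Every $T\in M_n$ lies within $p$-distance $C h_p(n)\delta_p(T)$ of a matrix unitarily equivalent to a direct sum of blocks of types I, II, and III. Moreover,
\[
c\,h_p(n)\le\kappa_p(n)\le C\,h_p(n).
\]
Thus the best constant has order $n$ in the operator norm and $\log n$ in the trace norm.
\end{Corollary}

\begin{proof}
The case $\delta_p(T)=0$ is the theorem of Garcia and Tener. Otherwise, scale $T$ so that $\norm{T}_p\le\frac12$, apply (a) with $\varepsilon=\delta_p(T)$, and decompose $S$ by their theorem. For the lower bound, apply (b) with $\varepsilon=1/n$.
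\end{proof}

If $n\le7$, the approximant is unitarily equivalent to a CSM by \cite[\S2]{GT}. Next, (b) with $p=\infty$ and $\varepsilon=1/n$ shows that there is no dimension-free stability in the operator norm.

\begin{Corollary}
For each finite $n\ge3$ there is a contraction $T\in M_n$ with $\delta_\infty(T)\le1/n$ and $d_\infty(T)\ge c$.
\end{Corollary}

All the other Schatten norms do admit dimension-free estimates.

\begin{Corollary}
Let $3\le n\le\infty$, and let $T\in M_n$ satisfy $\norm{T}_p<\infty$ and $\delta=\delta_p(T)>0$. Then
\[
d_p(T)\lesssim
\begin{cases}
q\,\delta^{1/p}\,\norm{T}_p^{1/q}&\text{if }1<p<\infty,\\[2pt]
\delta\log\big(2+\norm{T}_1/\delta\big)&\text{if }p=1.
\end{cases}
\]
Among estimates independent of $n$, the exponent $1/p$ and the order of the logarithmic factor are optimal.
\end{Corollary}

\begin{proof}
Assume that $\norm{T}_p=1$. If $\delta>1$, use $d_p(T)\le1$. Otherwise use (a) with $\varepsilon=\delta$, together with \eqref{eq-h}. Optimality follows from (b) with $n\ge1/\varepsilon$, since $h_p(N)\ge N^{1/q}$ and $h_1(N)\ge\log(N+1)$.
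\end{proof}

\section{Building block I: rounding an antiunitary}\label{SectionRounding}

Let $J$ denote entrywise complex conjugation of vectors. For a conjugate-linear map $A$, put $\norm{A}_p=\norm{AJ}_p$. The inequality $\norm{ABD}_p\le\norm{A}\norm{B}_p\norm{D}$ then holds whether each factor is linear or conjugate-linear.

An \emph{antiunitary} is a map $W=UJ$ with $U$ unitary. Define
\[
\Phi_W(X)=WX^*W^{-1}=UX^tU^*.
\]
The map $\Phi_W$ is linear, reverses products, and preserves adjoints and all Schatten norms. Thus $S$ is UET if and only if $\Phi_W(S)=S$ for some $W$, and this equation says that $W$ commutes with $\Re S$ and $\Im S$. The unitary $V=W^2=U\overline U$ satisfies $\Phi_W^2(X)=VXV^*$, so
\begin{equation}\label{eq-VT}
\norm{[V,T]}_p\le2\norm{T-\Phi_W(T)}_p.
\end{equation}

Wigner's normal form \cite{Wigner} and the proof in \cite{GT} both rest on the spectral decomposition of $V$. The individual eigenspaces of $V$ need not come close to reducing $T$ in our setting, so we cut the spectrum into just two pieces and modify $W$ on each.

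Since $W$ is conjugate-linear and commutes with $V$, every bounded Borel function $f$ on the unit circle satisfies
\begin{equation}\label{eq-Calculus}
Wf(V)W^{-1}=\tilde f(V),\qquad\text{where }\tilde f(z)=\overline{f(\overline z)}.
\end{equation}
For $0<s<\pi$, let $P_s$ be the spectral projection of $V$ for the arc $\{e^{i\theta}:|\theta|<s\}$, and define a unimodular function $f_s$ by
\[
f_s(e^{i\theta})=e^{-i\theta/2}\quad(|\theta|<s),\qquad
f_s(-e^{i\theta})=e^{-i\theta/2}\quad(|\theta|\le\pi-s).
\]
Given $T\in M_n$, set
\[
W_s=f_s(V)W,\qquad\Phi_s=\Phi_{W_s},\qquad S_s=\frac14\sum_{k=0}^3\Phi_s^k(T).
\]

\begin{Lemma}\label{LemmaRound}
We have $W_s^2=2P_s-I$ and $\Phi_s(S_s)=S_s$. The matrix $S_s$ is unitarily equivalent to the direct sum of a CSM and an SHM, and
\begin{equation}\label{eq-Round}
\norm{T-S_s}_p\le\norm{T-\Phi_W(T)}_p+\norm{[f_s(V),T]}_p.
\end{equation}
\end{Lemma}

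\begin{proof}
Since $\tilde f_s=f_s$, the unitary $f_s(V)$ commutes with $W$. Hence
\[
W_s^2=f_s(V)^2V=2P_s-I.
\]
It follows that $\Phi_s^4$ is the identity, that $\Phi_s(S_s)=S_s$, and that $P_s$ commutes with $W_s$ and $S_s$.

On the range of $P_s$ we have $W_s^2=I$, so there is an orthonormal basis fixed by $W_s$. On the kernel we have $W_s^2=-I$, so there is an orthonormal basis of the form $\{e_j\}\cup\{W_se_j\}$. In these bases the two parts of $S_s$ are a CSM and an SHM, respectively \cite[\S\S3--4]{GT}. In infinite dimensions one obtains the bases by taking maximal orthonormal families of the stated kinds.

Finally,
\[
\norm{T-S_s}_p\le\tfrac14(1+2+1)\norm{T-\Phi_s(T)}_p,
\]
and \eqref{eq-Round} follows because $\Phi_s(T)=f_s(V)\Phi_W(T)f_s(V)^*$.
\end{proof}

If $\Phi_W(T)=T$, then $T$ commutes with $V$ and hence with $f_s(V)$, so $S_s=T$. We therefore recover the following form of the Garcia--Tener theorem.

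\begin{Lemma}\label{LemmaFour}
If $S\in M_n$ is UET, then some antiunitary $W$ with $W^4=I$ commutes with $\Re S$ and $\Im S$.
\end{Lemma}

\section{Building block II: cutting a spectrum}

We need to choose $s$ so that $[P_s,T]$ is small. The argument combines the exponential formula for solutions of Sylvester's equation \cite[\S VII.2]{Bhatia} with an average over the position of the cut. Such averaging is familiar for $p=2$; see \cite{Connes,FK}.

\begin{Lemma}\label{LemmaCut}
Let $H$ be bounded and selfadjoint, and let $E_r$ be its spectral projection for $(r,\infty)$. Let $\norm{T}_p<\infty$ and $Y=[H,T]$.
\begin{enumerate}
\item[(i)] For each integer $N\ge1$ there is an $r\in[-\frac12,\frac12]$ with
\[
\norm{[E_r,T]}_p\le2h_p(N)\norm{Y}_p+N^{-1/p}\norm{T}_p.
\]
\item[(ii)] If the spectrum of $H$ has at most $N$ points, there is an $r\in[-\frac12,\frac12]$ with
\[
\norm{[E_r,T]}_p\le8h_p(N)\norm{Y}_p.
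\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Write $A_{r,t}=e^{-t|H-r|}$ and $E_r^\perp=I-E_r$. From the identities
\[
[E_r,T]=E_rTE_r^\perp-E_r^\perp TE_r,\qquad |H-r|=(E_r-E_r^\perp)(H-r)
\]
we obtain
\[
-\frac{d}{dt}\,A_{r,t}[E_r,T]A_{r,t}=A_{r,t}\big(E_rYE_r^\perp+E_r^\perp YE_r\big)A_{r,t}.
\]
With $G=2E_r-I$, the maps $X\mapsto E_rXE_r^\perp\pm E_r^\perp XE_r$ are $\frac12(X-GXG)$ and $\frac12[G,X]$, so they are contractive. Since $A_{r,t}$ commutes with $E_r$, it follows that for $\tau>0$,
\begin{equation}\label{eq-Sylvester}
\norm{[E_r,T]}_p\le\int_0^\tau\norm{A_{r,t}YA_{r,t}}_p\,dt+\norm{A_{r,\tau}TA_{r,\tau}}_p.
\end{equation}
The right side is continuous in $r$.

Fix $\eta\ge0$, and let $\Lambda$ be the set of $r\in[-\frac12,\frac12]$ at distance at least $\eta$ from the spectrum of $H$. By the spectral theorem,
\[
\norm{A_{r,t}}^2\le e^{-2t\eta}\quad(r\in\Lambda),\qquad
\int_\Lambda A_{r,t}^2\,dr\le e^{-2t\eta}\min\{1,t^{-1}\}\,I.
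\]
We claim that
\begin{equation}\label{eq-Interpolate}
\Big(\int_\Lambda\norm{A_{r,t}XA_{r,t}}_p^p\,dr\Big)^{1/p}\le e^{-2t\eta}\min\{1,t^{-1/p}\}\,\norm{X}_p,
\end{equation}
with the usual reading for $p=\infty$. For $p=\infty$ this follows from the first bound. For $p=1$ and $X=xy^*$, the left side is $\int_\Lambda\norm{A_{r,t}x}\norm{A_{r,t}y}\,dr$, and we use the second bound and the Cauchy--Schwarz inequality. The singular value decomposition then gives the case $p=1$ in general. The remaining cases follow from the Riesz--Thorin theorem for noncommutative $L^p$ spaces \cite[\S2]{PX}.

For (i), take $\eta=0$ and $\tau=N$. By \eqref{eq-Interpolate}, Minkowski's inequality, and
\[
\int_0^N\min\{1,t^{-1/p}\}\,dt\le2h_p(N),
\]
the right side of \eqref{eq-Sylvester} has $L^p(\Lambda)$ norm at most the asserted bound. Since $|\Lambda|=1$, so is its minimum.

For (ii), take $\eta=1/(4N)$, so that $|\Lambda|\ge\frac12$. As $\tau\to\infty$, the right side of \eqref{eq-Sylvester} converges uniformly on $\Lambda$ and its last term tends to zero. The limit has $L^p(\Lambda)$ norm at most $\norm{Y}_p$ times
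\[
\int_0^\infty e^{-t/(2N)}\min\{1,t^{-1/p}\}\,dt\le2h_p(N)+2N^{1/q}\le4h_p(N).
\]
Its minimum on $\Lambda$ is at most $|\Lambda|^{-1/p}\le2$ times that norm.
\end{proof}

\section{Building block III: a parity obstruction}

The lower bounds use two devices. The first forces a symmetry to be nearly block diagonal.

\begin{Lemma}\label{LemmaDiagonal}
Let $H\in M_n$ be diagonal with integer entries, let $\Pi_k$ be the projections onto its eigenspaces, and put $\E(Z)=\sum_k\Pi_kZ\Pi_k$. For bounded linear or conjugate-linear $Z$,
\[
\norm{Z-\E(Z)}_p\le\tfrac\pi2\norm{[H,Z]}_p.
\]
\end{Lemma}

\begin{proof}
For linear $Z$ we have
\[
\E(Z)=\frac1{2\pi}\int_{-\pi}^\pi e^{itH}Ze^{-itH}\,dt,\qquad
\norm{e^{itH}Ze^{-itH}-Z}_p\le|t|\,\norm{[H,Z]}_p.
\]
For conjugate-linear $Z$, apply this to $ZJ$, noting that $J$ commutes with $H$ and each $\Pi_k$.
\end{proof}

The second device controls the signature of the square of a block diagonal symmetry. Let
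\[
u=\minimatrix{1}{0}{0}{-1},\qquad v=\minimatrix{0}{1}{1}{0},\qquad\Omega=uv=\minimatrix{0}{1}{-1}{0}.
\]
For $\omega\in\{1,i\}$, define the selfadjoint $8\times8$ matrix
\[
\Gamma_\omega=\begin{pmatrix}
0&I&I&I\\
I&0&\omega u&\omega v\\
I&\overline\omega u&0&0\\
I&\overline\omega v&0&0
\end{pmatrix},
\]
whose block rows and columns we number $0,1,2,3$. On $\C^2$, put $J_1=J$ and $J_i=\Omega J$. Then $J_\omega^2=\omega^2I$, and $J_\omega$ commutes with $\omega u$ and $\omega v$. Hence the direct sum of four copies of $J_\omega$ commutes with $\Gamma_\omega$.

For a finite selfadjoint unitary matrix $G$, write $\nu(G)=\dim\ker(G+I)$.

\begin{Lemma}\label{LemmaParity}
Let $L$ be odd. Let $D_0,\dots,D_3$ be conjugate-linear contractions on $\C^2\otimes\C^L$, and let $G$ be a selfadjoint unitary on the same space. If
\[
\norm{[D_0\oplus D_1\oplus D_2\oplus D_3,\ \Gamma_\omega\otimes I_L]}\le\tfrac18
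\quad\text{and}\quad\norm{D_0^2-G}\le\tfrac18,
\]
then $\nu(G)\equiv0\pmod4$ when $\omega=1$, and $\nu(G)\equiv2\pmod4$ when $\omega=i$.
\end{Lemma}

\begin{proof}
Put $u'=\omega u\otimes I_L$ and $v'=\omega v\otimes I_L$. The $(0,a)$ blocks of the commutator give $\norm{D_0-D_a}\le\frac18$. The $(1,2)$ and $(1,3)$ blocks then give
\[
\norm{[D_0,u']}\le\tfrac38,\qquad\norm{[D_0,v']}\le\tfrac38.
\]
The unitaries $u'$ and $v'$ anticommute and have square $\pm I$. Conjugation by them therefore defines two commuting isometric involutions on the conjugate-linear maps. Averaging $D_0$ over each in turn yields a conjugate-linear contraction $A$ that commutes with $u'$ and $v'$ and satisfies $\norm{A-D_0}\le\frac38$.

The linear map $A(J_\omega\otimes J)^{-1}$ commutes with $u\otimes I_L$ and $v\otimes I_L$, so it equals $I_2\otimes B$ for some $B\in M_L$. Consequently
\[
A^2=\omega^2I_2\otimes B\overline B,\qquad\norm{A^2-G}\le\tfrac78.
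\]
Since $\norm{(G-iy)^{-1}}\le1$ for real $y$, no matrix on the segment from $G$ to $A^2$ has an eigenvalue on the imaginary axis. Thus $B$ is invertible, and $\nu(G)$ is the number of eigenvalues of $A^2$ in the open left half-plane, counted with algebraic multiplicity.

The matrices $B\overline B$ and $\overline BB$ have the same characteristic polynomial, which is therefore real. Also $\det(B\overline B)=|\det B|^2>0$. Hence the number $k$ of eigenvalues of $B\overline B$ in the open left half-plane is even. The lemma follows because $\nu(G)=2k$ if $\omega=1$, and $\nu(G)=2(L-k)$ if $\omega=i$.
\end{proof}

\section{Almost UET matrices can be far from UET}\label{SectionExamples}

We construct a path $B(\tau)$ of matrices with $B(\tau)^t\cong B(\tau+1)$. Up to unitary equivalence this is a loop on which transposition acts as the antipodal map. An odd number of equally spaced points on a circle form a set that is nearly, but not exactly, invariant under that map.

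Fix an integer $K\ge1$. We regard $\C^{3K}\otimes\C^4\otimes\C^2$ as a direct sum of copies of $\C^2$, called \emph{sites}, indexed by $(j,a)$ with $1\le j\le3K$ and $0\le a\le3$. The four sites with a given $j$ form the $j$th \emph{cell}. Let $H$ act on the site $(j,a)$ as the scalar $4j+a$. Let $\Gamma$ be block diagonal with respect to the cells, with $j$th block
\[
\Gamma^{(j)}=\begin{cases}
\Gamma_1&\text{if }j\le K,\\
0&\text{if }K<j\le2K,\\
\Gamma_i&\text{if }j>2K.
\end{cases}
\]
The cells are coupled by the discrete sine kernel
\[
x=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}w_\xi w_\xi^*\,d\xi,\qquad w_\xi=(e^{ij\xi})_{j=1}^{3K}.
\]
This matrix is real and satisfies $0\le x\le I$, $x_{jj}=\frac12$, and
\begin{equation}\label{eq-Sine}
|x_{jk}|=\frac1{\pi|j-k|}\qquad\text{if $j-k$ is odd}.
\end{equation}
Let $X=x\otimes e_{00}\otimes I_2$, where $e_{00}=\diag(1,0,0,0)$.

Fix once and for all a smooth, compactly supported, real function $\varphi$ with $\varphi=0$ on $[0,1]$ and $\varphi=\pi/2$ on $[2,3]$. For real $\tau$, put
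\begin{gather*}
\Theta=\diag\big(\varphi(j/K)\big)_{j=1}^{3K},\qquad Q_\tau=\exp(\tau\,\Theta\otimes I_4\otimes\Omega),\\
B(\tau)=H+i\big(\Gamma+Q_\tau XQ_\tau^*\big).
\end{gather*}
Note that $Q_\tau$ is real orthogonal.

\begin{Lemma}\label{LemmaLoop}
We have $B(\tau)^t\cong B(\tau+1)$ and $\norm{B(\tau)-B(\tau')}_1\lesssim|\tau-\tau'|$.
\end{Lemma}

\begin{proof}
Since $e^{\pi\Omega/2}=\Omega$, the antiunitary $W=Q_1J$ acts as $J_1$ on the sites with $j\le K$ and as $J_i$ on the sites with $j>2K$. It therefore commutes with $\Gamma$, as well as with $H$. Since $Q_\tau XQ_\tau^*$ is real, $\Phi_W(B(\tau))=B(\tau+1)$.

Differentiation gives $\norm{B'(\tau)}_1=2\norm{[\Theta,x]}_1$. Let $R_\alpha=\diag(e^{ij\alpha})_{j=1}^{3K}$. Since $R_\alpha w_\xi=w_{\xi+\alpha}$ and $\norm{w_\xi}^2=3K$, the definition of $x$ shows that
\[
\norm{[R_\alpha,x]}_1=\norm{R_\alpha xR_\alpha^*-x}_1\le3K|\alpha|/\pi.
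\]
Write $\varphi(s)=\int\widehat\varphi(y)e^{isy}\,dy$. Then $\Theta=\int\widehat\varphi(y)R_{y/K}\,dy$, so
\[
\norm{[\Theta,x]}_1\le\frac3\pi\int|y\,\widehat\varphi(y)|\,dy\lesssim1.\qedhere
\]
\end{proof}

\begin{Proposition}\label{PropositionExample}
Let $K\ge1$, let $L$ be odd, and let $24KL\le n\le\infty$. The matrix
\[
T=\bigoplus_{l=0}^{L-1}B(2l/L)\oplus0\in M_n
\]
satisfies
\[
\norm{T}_p\lesssim K^2L^{1/p},\qquad\delta_p(T)\lesssim L^{-1/q},\qquad d_p(T)\gtrsim1
\]
for $1\le p\le\infty$. If $p\le2$, then $d_p(T)\gtrsim(1+\log K)^{1/p}$.
\end{Proposition}

\begin{proof}
The first estimate holds because $\norm{T}\lesssim K$ and $T$ has rank at most $24KL$. By Lemma \ref{LemmaLoop}, $B(\tau+2)\cong B(\tau)$. As $L$ is odd, the numbers $2l+L$ run through the odd residues modulo $2L$. Hence
\[
T^t\cong\bigoplus_{l=0}^{L-1}B\big((2l+1)/L\big)\oplus0,
\]
and the same lemma gives $\delta_p(T)\lesssim L^{1/p}L^{-1}=L^{-1/q}$. We prove the lower bounds in three steps.

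\medskip\noindent\textbf{Step 1: block structure.}
Collect the $L$ copies of each site, so that a site is now $\C^2\otimes\C^L$. The eigenspaces of the diagonal integer matrix $\Re T$ are these sites and the space of the zero summand. Let $\E$ be the corresponding map from Lemma \ref{LemmaDiagonal}.

The matrix $Y=\Im T$ has norm at most $4$. Its compression to the $j$th cell is
\[
\big(\Gamma^{(j)}+\tfrac12e_{00}\otimes I_2\big)\otimes I_L.
\]
For $j\ne k$, its block from the site $(k,0)$ to the site $(j,0)$ is $x_{jk}U_{jk}$, where $U_{jk}$ is unitary.

\medskip\noindent\textbf{Step 2: a block diagonal symmetry.}
Let $S$ be UET with $\eta=\norm{T-S}_p<\infty$, and take $W$ as in Lemma \ref{LemmaFour}. Then $W^2$ is a selfadjoint unitary, and
\[
\norm{[W,\Re T]}_p\le2\eta,\qquad\norm{[W,Y]}_p\le2\eta.
\]
By Lemma \ref{LemmaDiagonal}, the contraction $D=\E(W)$ satisfies $\norm{W-D}_p\le\pi\eta$. Both $D^2$ and $F=\Re(D^2)$ are therefore within $p$-distance $2\pi\eta$ of $W^2$.

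Let $G=\operatorname{sgn}F$, with $\operatorname{sgn}0=1$. This is a block diagonal selfadjoint unitary, and
\[
\norm{G-F}_p=\norm{I-|F|}_p\le\norm{I-F^2}_p=\norm{W^4-F^2}_p\le4\pi\eta.
\]
Comparing $D$ with $W$ and $G$ with $W^2$, we find that
\[
Z_1=[D,Y],\qquad Z_2=D^2-G,\qquad Z_3=[G,Y]
\]
satisfy
\begin{equation}\label{eq-Z}
\norm{Z_a}_p\lesssim\eta,\qquad\norm{Z_a}\lesssim1\qquad(a=1,2,3).
\end{equation}

\medskip\noindent\textbf{Step 3: counting changes of signature.}
Let $G_j$ be the block of $G$ on the site $(j,0)$, and put $\nu_j=\nu(G_j)$. Call $j$ \emph{bad} if the compression of $Z_1$ or $Z_2$ to the $j$th cell has norm greater than $\frac18$. The number $b$ of bad indices satisfies
\begin{equation}\label{eq-Bad}
b\le64\big(\norm{Z_1}_2^2+\norm{Z_2}_2^2\big).
\end{equation}
The term $\frac12e_{00}\otimes I_2\otimes I_L$ is a real scalar on each site, so it commutes with $D$. Thus if $j$ is not bad, Lemma \ref{LemmaParity} gives
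\begin{equation}\label{eq-Ends}
\nu_j\equiv0\pmod4\quad\text{if }j\le K,\qquad\nu_j\equiv2\pmod4\quad\text{if }j>2K.
\end{equation}

Suppose that $\nu_j\ne\nu_k$. By a dimension count, the $(-1)$-eigenspace of one of $G_j$ and $U_{jk}G_kU_{jk}^*$ meets the $(+1)$-eigenspace of the other nontrivially. Hence the block $x_{jk}(G_jU_{jk}-U_{jk}G_k)$ of $Z_3$ has norm $2|x_{jk}|$.

Now let $k\le K$ be odd. Each residue class modulo $k$ meets both $[1,K]$ and $[2K+1,3K]$. By \eqref{eq-Ends}, a class without bad indices contains some $j$ with $\nu_j\ne\nu_{j+k}$. There are therefore at least $k-b$ such indices $j$. By \eqref{eq-Sine}, each contributes a block of $Z_3$ of norm $2/(\pi k)$.

Taking $k=1$, we see that either there is a bad index or $\norm{Z_3}\ge2/\pi$. In both cases some $Z_a$ has norm at least $\frac18$, so $\eta\gtrsim1$ by \eqref{eq-Z}. Summing over $k$ instead gives
\[
\norm{Z_3}_2^2\ge\frac4{\pi^2}\sum_{k\le K,\ k\text{ odd}}\frac{k-b}{k^2}.
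\]
If $p\le2$, this inequality, \eqref{eq-Bad}, and \eqref{eq-Z} yield
\[
1+\log K\lesssim b+\norm{Z_3}_2^2\lesssim\sum_{a=1}^3\norm{Z_a}^{2-p}\norm{Z_a}_p^p\lesssim\eta^p.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{TheoremMain}}\label{SectionProof}

\subsection{The upper bound}
Choose an antiunitary $W$ with $\norm{T-\Phi_W(T)}_p\le2\varepsilon$, and use the notation of Section \ref{SectionRounding}. By \eqref{eq-VT}, both $[V,T]$ and $[\Re V,T]$ have $p$-norm at most $4\varepsilon$.

We apply Lemma \ref{LemmaCut} to $H=\Re V$, for which $E_{\cos s}=P_s$. If $N=n$, use part (ii). Otherwise $N=\lfloor1/\varepsilon\rfloor\ge1/(2\varepsilon)$, and we use part (i) together with
\[
N^{-1/p}\norm{T}_p\le N^{1/q}/N\le2\varepsilon h_p(N).
\]
In either case there is an $s\in[\pi/3,2\pi/3]$ with $\norm{[P_s,T]}_p\lesssim\varepsilon h_p(N)$.

Fix smooth functions $g_\pm$ on the circle such that $|g_\pm|\le1$ and $g_\pm(\pm e^{i\theta})=e^{-i\theta/2}$ for $|\theta|\le2\pi/3$. Then
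\[
f_s(V)=g_+(V)P_s+g_-(V)(I-P_s).
\]
Since $\norm{[V^k,T]}_p\le|k|\,\norm{[V,T]}_p$, expanding $g_\pm$ in Fourier series gives $\norm{[g_\pm(V),T]}_p\lesssim\varepsilon$. Therefore
\[
\norm{[f_s(V),T]}_p\lesssim\varepsilon+\norm{[P_s,T]}_p\lesssim\varepsilon h_p(N).
\]
By Lemma \ref{LemmaRound}, the matrix $S=S_s$ satisfies (a).

\subsection{Reduction of the lower bound}
It suffices to find $T\in M_n$ and $\Delta>0$ with
\begin{equation}\label{eq-Goal}
\delta_p(T)\lesssim\Delta,\qquad\norm{T}_p\lesssim N\Delta,\qquad d_p(T)\gtrsim h_p(N)\Delta.
\end{equation}
Indeed, since $N\varepsilon\le1$, a small absolute multiple of $\varepsilon T/\Delta$ then satisfies (b).

\subsection{Small $N$}
If $N<24$, let $\Delta=1$ and let $T$ be the matrix \eqref{eq-Halmos} padded with zeros. The largest eigenvalue of $[T,T^*]$ is $3$. If $T'\cong T^t$, then the largest eigenvalue of $[T',T'^*]$ is $4$. Since $\norm{T}=\norm{T'}=2$,
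\[
1\le\norm{[T,T^*]-[T',T'^*]}\le8\norm{T-T'}.
\]
Thus $d_p(T)\ge\frac12\delta_\infty(T)\ge\frac1{16}$. As $\norm{T}_p\le3$ and $h_p(N)<24$, we obtain \eqref{eq-Goal}.

\subsection{Large $N$}
If $N\ge24$, let
\[
K=\Big\lfloor\min\big\{e^q,\sqrt{N/24}\big\}\Big\rfloor,
\]
where $e^\infty=\infty$, and let $L$ be the largest odd integer not exceeding $N/(24K^2)$. Then
\[
24K^2L\le N\le72K^2L.
\]
Take $T$ from Proposition \ref{PropositionExample} and $\Delta=L^{-1/q}$. That proposition gives the first two estimates in \eqref{eq-Goal}.

Since $K^{1/q}\le e$, we have $N^{1/q}\lesssim L^{1/q}$. By \eqref{eq-h},
\[
h_p(N)\Delta\lesssim\mu,\qquad\text{where }\mu=\min\{q,1+\log N\}.
\]
It remains to show that $d_p(T)\gtrsim\mu$. If $p\ge2$, then $\mu\le2$ and $d_p(T)\gtrsim1$. If $p<2$, our choice of $K$ gives $1+\log K\gtrsim\mu$. Since $\mu^{1/q}\le\mu^{1/\mu}\le e^{1/e}$,
\[
d_p(T)\gtrsim\mu^{1/p}=\mu/\mu^{1/q}\gtrsim\mu.
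\]
This proves (b). \qed

\begin{Remark}
The upper bound has two immediate extensions for finite $n$.

First, \eqref{eq-Round} and \eqref{eq-Sylvester} hold for every unitarily invariant norm. Choosing any $r\in[-\frac12,\frac12]$ at distance at least $1/(4n)$ from the spectrum of $\Re V$ shows that the analogue of $\kappa_p(n)$ is $\lesssim n$ for all such norms.

Second, suppose that one antiunitary $W$ is an approximate symmetry of $T_1,\dots,T_k\in M_n$. Apply the proof to $T_1\oplus\dots\oplus T_k$ and $W\oplus\dots\oplus W$, using Lemma \ref{LemmaCut}(ii) with $N=n$. This produces $S_1,\dots,S_k$, all fixed by the same map $\Phi_s$, with
\[
\Big\lVert\bigoplus_j(T_j-S_j)\Big\rVert_p\lesssim h_p(n)\,\Big\lVert\bigoplus_j\big(T_j-\Phi_W(T_j)\big)\Big\rVert_p.
\]
The constant does not depend on $k$.
\end{Remark}

\section{Proof of Theorem \ref{TheoremFrobenius}}\label{SectionFrobenius}

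\subsection{The upper bound}
Let $m=\lfloor n/2\rfloor+1$. Choose $W$ with $\norm{T-\Phi_W(T)}_2=\delta_2(T)$, and use the notation of Section \ref{SectionRounding}. By \eqref{eq-Calculus}, the spectral projections $\Pi_\lambda$ of $V$ satisfy $\Phi_W(\Pi_\lambda)=\Pi_{\overline\lambda}$. Hence $V$ has at most $m-1$ eigenvalues in the open upper half-plane, and there are numbers
\[
0=a_0<a_1<\dots<a_m=\pi
\]
such that every eigenvalue of $V$ has the form $e^{\pm ia_k}$. Choose $s_k\in(a_{k-1},a_k)$, and put $\ell_k=a_k-a_{k-1}$ and $c_k=4\sin^2(\ell_k/4)$. We claim that, with $W$ fixed, every $T\in M_n$ satisfies
\begin{equation}\label{eq-Weighted}
\sum_{k=1}^mc_k\norm{T-S_{s_k}}_2^2\le\norm{T-\Phi_W(T)}_2^2.
\end{equation}
Since $\sin^2(\ell/4)$ is convex on $[0,\pi]$, we have $\sum_kc_k\ge\gamma(m)^{-2}$. Thus \eqref{eq-Weighted} implies $d_2(T)\le\gamma(m)\delta_2(T)$.

To prove the claim, give $M_n$ the Frobenius inner product. It is the orthogonal sum of the distinct spaces
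\[
\Pi_\lambda M_n\Pi_\mu+\Pi_{\overline\mu}M_n\Pi_{\overline\lambda},
\]
each of which is invariant under the unitary operator $\Phi_W$. On such a space,
\[
\Phi_W^2=\lambda\overline\mu,\qquad\Phi_s=f_s(\lambda)\overline{f_s(\mu)}\,\Phi_W.
\]
Diagonalizing $\Phi_W$ on each space therefore diagonalizes every $\Phi_s$, and hence both quadratic forms in \eqref{eq-Weighted}. We may thus assume that $T$ is a unit vector in one of these spaces and that $\Phi_W(T)=\zeta T$, where $\zeta^2=\lambda\overline\mu$. Since $S_s$ is the orthogonal projection of $T$ onto the fixed space of $\Phi_s$, the claim becomes
\begin{equation}\label{eq-Scalar}
\sum_{k\in\mathcal B}c_k\le|1-\zeta|^2,\qquad\text{where }\mathcal B=\{k:\Phi_{s_k}(T)\ne T\}.
\end{equation}

Choose square roots $y$ of $\lambda$ and $z$ of $\mu$ with $\zeta=y\overline z$. Let $\mathcal A$ be a shortest closed arc joining $y$ to $z$, and let $\ell\le\pi$ be its length. The function $\rho_s(w)=wf_s(w^2)$ is constant on each of the four open arcs into which the points $\pm e^{\pm is/2}$ cut the circle, and
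\[
\Phi_s(T)=\rho_s(y)\overline{\rho_s(z)}\,T.
\]
If $k\in\mathcal B$, then $\mathcal A$ must therefore contain one of the points $\pm e^{\pm is_k/2}$. With the same choice of signs, it contains the whole arc $\{\pm e^{\pm is/2}:a_{k-1}<s<a_k\}$, because neither $y$ nor $z$ lies on that arc. These arcs have length $\ell_k/2$ and are disjoint for different $k$. Hence $\sum_{k\in\mathcal B}\ell_k/4\le\ell/2\le\pi/2$.

The identity
\[
\sin^2(\alpha+\beta)-\sin^2\alpha-\sin^2\beta=2\sin\alpha\sin\beta\cos(\alpha+\beta)
\]
shows that the increasing function $\sin^2$ is superadditive on $[0,\pi/2]$. Therefore $\sum_{k\in\mathcal B}c_k\le4\sin^2(\ell/2)=|1-\zeta|^2$, which is \eqref{eq-Scalar}.

\subsection{The examples}
Now let $m=\lfloor n/2\rfloor-7\ge1$. Decompose $\C^n$ into $m+7$ sites $\C^2$, together with one copy of $\C$ if $n$ is odd. Label the sites $(j,0)$ for $0\le j\le m$, and $(0,a)$ and $(m,a)$ for $a=1,2,3$.

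Let $H$ act as distinct integers on these summands. Let $\Gamma$ act as $\Gamma_1$ on the cell $j=0$, as $\Gamma_i$ on the cell $j=m$, and as $0$ elsewhere. Let $X$ have the block $I_2$ in both directions between $(j-1,0)$ and $(j,0)$ for $1\le j\le m$, and no other nonzero blocks. For $r>0$, put
\[
T_r=r^2H+i(r\Gamma+X).
\]

Consider the antiunitary that acts as $e^{j\pi\Omega/(2m)}J$ on each site $(j,a)$, and as $J$ on the extra copy of $\C$. It commutes with $H$ and $\Gamma$, so $T_r-iX$ is UET. Conjugation by it replaces the $2m$ nonzero blocks of $X$ by $e^{\pm\pi\Omega/(2m)}$. Hence
\[
\delta_2(T_r)^2\le16m\sin^2\frac\pi{4m}=\frac4{\gamma(m)^2}.
\]
To prove that $\kappa_2(n)\ge\gamma(m)$, it remains to show that $\limsup_{r\to\infty}d_2(T_r)\ge2$.

\subsection{Passing to the limit}
The UET matrices form a closed set. Let $T_r-Z_r$ be a UET matrix nearest to $T_r$, so that $\norm{Z_r}_2\le\norm{X}_2$, and let $W_r$ be the antiunitary given for it by Lemma \ref{LemmaFour}. Along some sequence $r\to\infty$ we have $W_r\to W$ and $Z_r\to Z$. Since
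\[
[W_r,H]=O(r^{-2}),\qquad[W_r,\Gamma]=O(r^{-1}),
\]
the antiunitary $W$ is block diagonal and commutes with $\Gamma$.

Each block of $G=W^2$ is a selfadjoint unitary of the form $U\overline U$ and of size at most $2$. It has determinant $1$, so it equals $\pm I$. Lemma \ref{LemmaParity} with $L=1$ shows that $G=I$ on the site $(0,0)$ and $G=-I$ on the site $(m,0)$.

We next check that $W_r^2=G+O(r^{-2})$. By Lemma \ref{LemmaDiagonal}, $F_r=\E(W_r^2)$ satisfies $F_r=W_r^2+O(r^{-2})$. It commutes with $G$, because $G$ is scalar on each block. Thus
\[
(F_r-G)(F_r+G)=F_r^2-I=O(r^{-2}).
\]
Since $F_r+G$ tends to the invertible matrix $2G$, the assertion follows.

Finally, as $[G,\Gamma]=0$,
\[
0=[W_r^2,\Im(T_r-Z_r)]=r[W_r^2-G,\Gamma]+[W_r^2,X-\Im Z_r],
\]
and the right side tends to $[G,X-\Im Z]$. Choose $j$ such that $G$ has opposite signs on $(j-1,0)$ and $(j,0)$. The two blocks of $X-\Im Z$ between these sites must vanish, so both corresponding blocks of $\Im Z$ equal $I_2$. Therefore $\norm{Z}_2\ge\norm{\Im Z}_2\ge2$, as required.

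The asymptotic formula follows from $\gamma(m)=\frac2\pi\sqrt m\,\big(1+O(m^{-2})\big)$. \qed

\end{document}
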